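\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Non-stationary solutions and invariant measures for 2D Euler]
{Fluctuation-Dissipation Measures for the 2D Euler Equations Need Not Be Supported on Stationary Solutions}
\author{Claude}
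\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation-dissipation method yields invariant measures for the Euler equations on the two-dimensional torus. It has remained open whether any of them charges solutions that depend on time. We prove that some do. We use a hyperviscosity of high order, a weak $p$-Laplacian as in the work of F\"oldes and Sy, and a non-degenerate noise acting mainly on the lowest Fourier modes. Every inviscid limit then gives positive mass to non-stationary travelling waves. The main step holds for every non-degenerate noise and does not need the $p$-Laplacian, so it also applies to the scheme of Latocca: in an open set of cat's-eye flows, the stationary solutions have measure zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Euler equations}
On $\T^2=(\R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$, we consider
\begin{equation}\label{euler}
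\partial_t\omega+\{\psi,\omega\}=0,\qquad \psi=(-\Delta)^{-1}\omega,\qquad
\{f,g\}=\partial_yf\,\partial_xg-\partial_xf\,\partial_yg .
\end{equation}
The vorticity $\omega$ and the velocity $u=(\partial_y\psi,-\partial_x\psi)$ have zero mean. Let $\cS$ be the set of stationary solutions. Let $\cT\supset\cS$ be the set of travelling waves, that is, of data whose solution is $\omega_0(\cdot-tV)$ for some $V\in\R^2$. Since the mean velocity is fixed, the elements of $\cT\setminus\cS$ are not Galilean boosts of elements of $\cS$.

Following Kuksin~\cite{K}, one obtains invariant measures for \eqref{euler} from damped and randomly forced approximations. We use
\begin{equation}\label{approx}
\partial_t\omega+\{\psi,\omega\}
+\nu\Big[(-\Delta)^m\omega-\gamma\,\nabla\cdot\big(|\nabla\omega|^{2m-2}\nabla\omega\big)\Big]=\sqrt\nu\,\dot W,
\end{equation}
where $m$ is an integer and $\gamma\ge0$. The noise is $W=\sum_{n\ne0}\sigma_n\beta_ne_n$, where $(e_n)$ is the real orthonormal trigonometric basis, the $\beta_n$ are independent Brownian motions, and $\sum|n|^{2m}\sigma_n^2<\infty$. It is \emph{non-degenerate} if no $\sigma_n$ vanishes. For $\gamma=0$, \eqref{approx} is the scheme of Latocca~\cite{L} at velocity regularity $s=m+1$. The pairing of a hyperviscosity with a $p$-Laplacian comes from F\"oldes and Sy~\cite{FS}, who use it with $m=2$ for the SQG equation.

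A \emph{limit measure} is a weak limit in $H^{m-1}$ of stationary measures $\mu_\nu$ of \eqref{approx} along a sequence $\nu\to0$, with $m$, $\gamma$ and $W$ fixed. Limit measures exist, are concentrated on $H^m$ and are invariant for \eqref{euler}; see Section~\ref{sec:prob}. However, every probability measure on $\cS$ is invariant too. Latocca~\cite[Section 1.2.3]{L} names the possibility that $\mu(\cS)=1$ as the main limitation of his results. If it occurred, almost sure statements on the dynamics would have no content.

\subsection{Main results}

\subsubsection{Measures that charge non-stationary solutions}

\begin{theorem}\label{thm1}
There are absolute constants $m_0$ and $c_0>0$ such that for every integer $m\ge m_0$ there is $\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$, and let the noise be non-degenerate with
\begin{equation}\label{noise}
\kappa^2:=\sum_{n\neq0}|n|^{2m}\big(\sigma_n-\mathbf 1_{|n|=1}\big)^2\le\gamma .
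\end{equation}
Then every limit measure satisfies $\mu(\cT\setminus\cS)\ge c_0$. In particular, it is not supported on stationary solutions.
\end{theorem}

\subsubsection{A region where stationary solutions are negligible}
The main part of the proof needs neither \eqref{noise} nor $\gamma>0$.

\begin{theorem}\label{thm2}
There is an absolute constant $b_0>0$ such that for every integer $m\ge m_0$ there is an open set $\mathcal U\subset H^{20}$ with the following properties.
\begin{enumerate}[label=(\textit{\roman*})]
\item It contains $A\cos(y-y_0)+B\cos(x-x_0)$ whenever $0<\min(A,B)<b_0\max(A,B)$.
\item For every $\gamma\ge0$ and every non-degenerate noise, every limit measure satisfies $\mu(\mathcal U\cap\cS)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
An assumption on the noise is necessary. If $\gamma=0$ and $\sigma_n=\mathbf 1_{|n|=1}$, then a Gaussian measure on the first eigenspace $E_1\subset\cS$ of $-\Delta$ is stationary for every $\nu$, and it charges $\mathcal U$.
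\end{remark}

\subsubsection{Limitations of the results}
For $\gamma=0$ we do not prove that $\mu(\mathcal U)>0$. For the unmodified scheme of~\cite{L}, the conclusion of Theorem~\ref{thm1} is therefore conditional on one moment bound, stated in Remark~\ref{rem:gamma0}. Our $m_0$ is very large, and we obtain nothing for the Navier--Stokes case $m=1$. Finally, travelling waves have constant Sobolev norms, so it remains open whether limit measures can charge growing solutions.

\subsection{Existing results on the support of the measures}
Kuksin proved that the measures obtained for $m=1$, $\gamma=0$ vanish on sets of finite Hausdorff dimension, see~\cite{KS}. Latocca~\cite{L} proved that his measures have no atoms, and F\"oldes and Sy~\cite{FS} proved that theirs are infinite-dimensional. These results are compatible with $\mu(\cS)=1$, because $\cS$ has infinite dimension. The nature of the support is discussed in~\cite{GSV,BCG,FS}, and the question treated here is recorded as open in~\cite{BL}.

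More is known for simpler models. For a passive scalar, Bedrossian, Coti Zelati and Glatt-Holtz~\cite{BCG} showed that the limit lives on the span of the $H^1$ eigenfunctions of the transport operator. Our Section~\ref{sec:gap} is a nonlinear and quantitative form of this idea. Finite-dimensional systems are treated in~\cite{MP,SW}.

On the deterministic side, the stability of elements of $E_1$ is proved by adding higher Casimirs to the functional of Arnold~\cite{A}, an idea going back to~\cite{WS}. Circulations along vorticity contours are further invariants, and they restrict the existence of stationary solutions~\cite{IK}. Stationary solutions whose vorticity is a multivalued function of the stream function are studied in~\cite{EH}. The closest result to our linear estimate is the absence of non-zero embedded eigenvalues at the symmetric dipole, in the work of Dahne and Jia~\cite{DJ}. We work at other flows and do not use it.

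\subsection{Structure of the proof of the main results}

\subsubsection{The mechanism}
The flow with vorticity $\omega_b=\cos y+b\cos x$ has two jets of non-contractible streamlines. Near it, the circulation along a vorticity contour in a jet is conserved, and it plays the role of a horizontal momentum. On $\cS$ this momentum is tied, to first order, to the Casimirs. A non-degenerate noise breaks this relation, and the pattern starts to drift.

\subsubsection{The difficulty}
The momentum is defined only near $\omega_b$, while the noise needs a time of order $1/\nu$ to act. We must keep the solution near a translate of $\omega_b$ \emph{in a smooth norm} for such times, and Arnold stability only gives $L^2$. We first prove that a typical state close to $\cT$ is within a power of $\nu$ of being a travelling wave. Such a state is almost a minimiser of a conserved functional adapted to it. These functionals give a bound on the dissipation with a constant independent of $m$. The hole-filling technique of Widman~\cite{W} turns it into H\"older continuity in the slow time $\nu t$.

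\subsubsection{Organisation of the paper}
Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:lin} the linear estimate. The two steps just described are in Sections~\ref{sec:gap} and~\ref{sec:cont}. The theorems are proved in Section~\ref{sec:main}, and an approximation lemma in the Appendix.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and scalar product of $L^2$, and $\|f\|_j=\|(-\Delta)^{j/2}f\|$, with scalar product $\ip\cdot\cdot_j$. The projection on frequencies $|n|\le N$ is $P_N$, and $I'(\omega)$ is the $L^2$ gradient of a functional $I$. We use the usual product, composition and interpolation inequalities freely, see~\cite[Chapter 13]{T}.

Set $k=20$. Throughout, $m$ exceeds a large absolute constant. For $0<b<1/10$, let $\cB(r)$ be the open ball of centre $\omega_b$ and radius $r$ for $\|\cdot\|_k$. The radius $r$ is small depending on $b$ and $m$ only. Unless stated otherwise, other constants may depend on $b$, $m$ and upper bounds for $\gamma$ and $\E\|W(1)\|_m^2$. They never depend on $\nu$.

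If $\hat\omega(1,0)\ne0$, let $\omega^\sharp$ be the $x$-translate of $\omega$ with $\ip{\omega^\sharp}{\sin x}=0$ and $\ip{\omega^\sharp}{\cos x}>0$. Set also
\[
c(\omega)=\frac{\ip{\{\psi,\omega\}}{\partial_x\omega}}{\|\partial_x\omega\|^2},\qquad
H_\omega=\psi-c(\omega)y,\qquad \rho(\omega)=\|\{H_\omega,\omega\}\| .
\]
Then $\{H_\omega,\omega\}\perp\partial_x\omega$, and $\rho(\omega)=0$ implies $\omega\in\cT$. Both $c$ and $\rho$ are translation invariant, Lipschitz on $\cB(4r)$, and zero at $\omega_b$.

\subsection{Deterministic preliminaries}
Let $H=\psi-cy$, where $\psi$ has zero mean and $\nabla H$ is $C^{10}$-close to $\nabla\omega_b$, and let $D=\{H,\cdot\}$. The flow of $D$ has centres near $(0,0)$ and $(\pi,\pi)$, and saddles $S_1,S_2$ near $(\pi,0)$ and $(0,\pi)$. Each saddle has two homoclinic orbits, which bound a \emph{cell}. Between the two cells lie two \emph{jets}. The horizontal line through $S_i$ lies in the corresponding closed cell, since $H$ restricted to this line has its global minimum ($i=1$) or maximum ($i=2$) at $S_i$.

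Off the separatrices the orbits are periodic, and the period $T$ has logarithmic singularities. The average $\Pi$ along orbits is the orthogonal projection on $\ker D\subset L^2$. From $|f-\Pi f|\le T\,\Pi|Df|$ and $T\in L^4$ we get
\begin{equation}\label{avg}
\|f-\Pi f\|\lesssim\|Df\|_{L^4}.
\end{equation}

We need a periodic substitute for $y$. Let $\Theta$ be smooth, equal to $\pi$ on $(-\infty,-1+2b]$, to $\arccos$ on $[-1+3b,1-3b]$ and to $0$ on $[1-2b,\infty)$, with $|\Theta^{(j)}|\le C_jb^{1/2-j}$ for $j\ge1$. Put
\[
Y=y-\Theta(H)\quad(0\le y\le\pi),\qquad Y=y-2\pi+\Theta(H)\quad(\pi\le y\le2\pi).
\]
Then $Y$ is a function on $\T^2$, as regular as $H$, and $DY=Dy=-\partial_x\psi$.

\begin{lemma}[Division]\label{lem:div}
There is a linear map $V\mapsto K[V]$ from vector fields to functions such that $K[\nabla H]=1$ and
\begin{align}
\|K[V]\|_{C^n}&\lesssim_n\|V\|_{C^{n+1}}+\|V\|_{C^1}\|\nabla H\|_{C^{n+1}}\qquad(n\ge0),\label{tame}\\
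\|V-K[V]\nabla H\|_{C^4}&\lesssim\|V\wedge\nabla H\|_{C^5}.\notag
\end{align}
In particular, if $\omega\in\cB(4r)$, $H=H_\omega$ and $K=K[\nabla\omega]$, then
\begin{equation}\label{K}
\|K-1\|_{C^{10}}\lesssim r,\qquad \|\nabla\omega-K\nabla H\|_{C^4}+\|DK\|_{C^3}\lesssim\|D\omega\|_{C^5}.
\end{equation}
\end{lemma}

\begin{proof}
Use a partition of unity. Away from critical points take $K=V\cdot\nabla H/|\nabla H|^2$. Near a critical point use $p=\nabla H$ as coordinates and take $K=(V_1(p)-V_1(0,p_2))/p_1$. With $J=p_2V_1-p_1V_2$,
\[
V_1-Kp_1=\frac{J(0,p_2)}{p_2},\qquad V_2-Kp_2=-\frac{J(p)-J(0,p_2)}{p_1}.
\]
Each quotient costs one derivative. The bound on $DK$ follows by taking the curl of $\nabla\omega-K\nabla H$.
\end{proof}

\begin{lemma}[Local conservation laws]\label{lem:cons}
Let $\Sigma_+=\{y_1<y<y_2\}$, $\Sigma_-=\{y_2<y<y_1+2\pi\}$, $c\in\R$, $G_\pm=\Gamma_\pm'\in C^{m+2}$ and
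\[
I(\omega)=\sum_\pm\int_{\Sigma_\pm}\big(\Gamma_\pm(\omega)+cy\,\omega\big).
\]
Assume that $G_+=G_-+2\pi c$ near the values of $\omega$ on $\{y=y_1\}$, and that $G_+=G_-$ near its values on $\{y=y_2\}$. Then $I'(\omega)=G_\pm(\omega)+cy$ has no singularity across these lines, and $\ip{I'(\omega)}{\{\psi,\omega\}}=0$.
\end{lemma}

\begin{proof}
The first claim is immediate. With $B_\pm'(s)=sG_\pm'(s)$, integration by parts gives
\[
\ip{I'(\omega)}{u\cdot\nabla\omega}=-c\int\omega u_2-\sum_\pm\int_{\Sigma_\pm}u\cdot\nabla B_\pm(\omega).
\]
The first integral vanishes. The sum vanishes because on each line $(B_+-B_-)(\omega)$ is constant and $\int u_2\dd x=0$.
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coer}
There are finitely many functionals $I_i$ as in Lemma~\ref{lem:cons}, with smooth $G_\pm$, which satisfy its assumptions on $\cB(4r)$ and have the following property. If $\bar\omega\in\cB(4r)$, $\|g-1\|_{L^\infty}\lesssim r$ and $v$ has zero mean, then
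\[
\|v\|^2\lesssim\ip{gv}v-\|v\|_{-1}^2+\sum_i\ip v{I_i'(\bar\omega)}^2+\ip v{\sin x}^2 .
\]
\end{lemma}

\begin{proof}
We take $y_1=0$, $y_2=\pi$, $c=0$ and $G_\pm\in C_c^\infty(-1+b,1-b)$. By continuity we may assume $g=1$ and $\bar\omega=\omega_b$. The form $\|v\|^2-\|v\|^2_{-1}$ vanishes on $E_1$ and is coercive on $E_1^\perp$. So it suffices to show that $v=\alpha_1\sin y+\alpha_2\omega_b+\alpha_3\cos x$ is zero if $\Pi v=0$ on both jets of $\omega_b$. The reflection $y\mapsto-y$ gives $\alpha_1=0$. The average of $1+\cos x$ on $\{\omega_b=h\}$ is comparable to $1/|\log(1-b-h)|$ as $h\uparrow1-b$, so it is not affine in $h$. Hence $\alpha_3=\alpha_2=0$.
\end{proof}

\subsection{Probabilistic preliminaries}\label{sec:prob}
In the slow time $\tau=\nu t$, equation \eqref{approx} reads
\begin{equation}\label{slow}
\mathrm d\omega+\nu^{-1}\{\psi,\omega\}\dd\tau+\mathcal E'(\omega)\dd\tau=\mathrm dW,\qquad
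\mathcal E=1+\tfrac12\|\omega\|_m^2+\tfrac\gamma{2m}\textstyle\int|\nabla\omega|^{2m}.
\end{equation}
We write $X(\tau)=\|\omega(\tau)\|_m^2$. Up to the proof of Theorem~\ref{thm1}, $W$ may be any Wiener process in the zero-mean space $H^m$ with injective covariance. The class of equations \eqref{slow} is then stable under translations, rotations by $\pi/2$ and multiplication of $\omega$ by a positive constant.

\begin{lemma}\label{lem:prob}
For $0<\nu\le1$, equation \eqref{slow} is globally well-posed in $H^m$ and has a stationary measure. For any stationary solution, $\E\mathcal E$ and all moments of $\|\omega\|$ are bounded uniformly in $\nu$, and
\begin{gather}
\E\sup_{\tau\le\tau_0}\|\omega(\tau)\|_m\lesssim1+\tau_0/\nu,\label{sup}\\
\E\Big[\|\omega\|_m^2-\|\omega\|_{m-1}^2+\gamma\int|\nabla\omega|^{2m-2}\nabla\omega\cdot\nabla(\omega-\psi)\Big]
=\tfrac12\E\big[\|W(1)\|^2-\|W(1)\|_{-1}^2\big].\label{balance}
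\end{gather}
\end{lemma}

\begin{proof}
The nonlinear terms are locally Lipschitz from $H^m$ to $H^{m-2}$, so there is a unique local solution in $C_\tau H^m\cap L^2_\tau H^{2m}$. The Euler term cancels in the It\^o formula for $\|\omega\|^2_{-1}$ and for the powers of $\|\omega\|^2$. As in~\cite{KS,L}, this bounds $\E\int\mathcal E\dd\tau$, and gives the moments and \eqref{balance} in the stationary case.

The usual commutator estimate gives $|\ip{\mathcal E'}{\{\psi,\omega\}}|\lesssim\|\omega\|_m\mathcal E$. The It\^o correction and the noise coefficient of $\mathcal E$ are $O(\mathcal E)$, and the dissipation decreases $\mathcal E$. Hence
\[
\mathrm d\sqrt{\mathcal E}\le C\nu^{-1}\mathcal E\dd\tau+\mathrm d\mathcal M,\qquad \mathrm d\langle\mathcal M\rangle\lesssim\mathcal E\dd\tau .
\]
This excludes blow-up and gives \eqref{sup}. Finally, time averages are tight in $L^2$, and by monotonicity of $\mathcal E'$ two solutions satisfy $\frac{\mathrm d}{\mathrm d\tau}\|\omega-\tilde\omega\|^2\lesssim\nu^{-1}\|\omega\|_m\|\omega-\tilde\omega\|^2$. So the Krylov--Bogolyubov argument applies.
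\end{proof}

Limit measures exist and live on $H^m$ because $\E\mathcal E\le C$. Their invariance, which our proofs do not use, follows as in~\cite[Sections 4 and 5]{L}, since the additional term in \eqref{approx} tends to zero in mean in $L^1_{\rm loc}W^{-1,1}$.

\section{An estimate for the linearised equation}\label{sec:lin}

In this section implicit constants are independent of $b$, and we assume
\begin{equation}\label{close}
\|\nabla H-\nabla\omega_b\|_{C^{10}}+\|K-1\|_{C^{10}}\le b^5 .
\end{equation}
No relation between $K$ and $H$ is required.

\begin{proposition}\label{prop:lin}
There is $b_0\in(0,1/10)$ such that for each $b\in(0,b_0)$ there is $C_b$ with the following property. Assume \eqref{close}. If $\lambda\in\R\setminus\{0\}$, $a\in\mathbb C$ and $w,\phi\in C^2(\T^2,\mathbb C)$ satisfy
\begin{equation}\label{res}
(D+i\lambda)w=D\Phi,\qquad \Phi=K(\phi+aY),
\end{equation}
then $\|\phi\|_{H^1}\le C_b\big(\|\Delta\phi+w\|+|\ip\phi1|+|\ip\phi{\sin x}|\big)$.
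\end{proposition}

As in the theory of inviscid damping~\cite{WZZ}, we combine Hardy inequalities at critical layers with compactness. Fix a small absolute constant $d>0$, and set $\varrho=|\sin y|+\sqrt b$ and $\nabla_*=(\partial_x,\varrho\,\partial_y)$. The definition of $Y$ gives
\begin{equation}\label{Y}
|Y|+|\nabla_*Y|\lesssim b/\varrho,\qquad \|Y\|_{C^2(|\cos y|\le1/2)}\lesssim b .
\end{equation}

\begin{lemma}\label{lem:hardy}
For small $b$ there are a set $E$ and a weight $\Xi\ge1$, with $\Xi=1$ off $E$ and $\|\Xi\mathbf 1_E\|_{L^{4,\infty}}\lesssim b^{1/8}$, such that \eqref{res} implies
$\|w/\Xi\|_{L^2(|\cos y|\ge d)}\lesssim\|\Xi\,\nabla_*\Phi\|$.
\end{lemma}

\begin{proof}
Consider an annulus of orbits with coordinates $(z,\theta)\in(-2,2)\times\T$, whose Jacobian is comparable to a constant. Assume that in these coordinates
\[
D=\Omega(z)\partial_\theta,\qquad|\Omega'|\ge\epsilon\sup|\Omega|,\qquad|\partial_z\Phi|+|\partial_\theta\Phi|\le\Lambda|\nabla_*\Phi|.
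\]
The Fourier coefficients in $\theta$ satisfy $w_0=0$ and $(\Omega+\lambda/j)w_j=\Omega\Phi_j$ for $j\ne0$. If $\Omega+\lambda/j$ vanishes at some $z_0$, then $\Phi_j(z_0)=0$ and $|w_j|\le|\Phi_j|/(\epsilon|z-z_0|)$, so Hardy's inequality applies. Otherwise $|w_j|\le|\Phi_j|/\epsilon$ for $|z|<1$. Summing over $j\neq0$,
\begin{equation}\label{annulus}
\|w\|_{L^2(|z|<1)}\lesssim\Lambda\epsilon^{-1}\|\nabla_*\Phi\|_{L^2(|z|<2)} .
\end{equation}
We cover $\{|\cos y|\ge d\}$ by the inner halves of such annuli, with bounded overlap. By symmetry we only describe the part around $y=0$.

Where $|y|\sim s\ge C\sqrt b$, with $C$ large, the dilation $y=s\hat y$ turns the flow into a small perturbation of a strictly monotone shear. There $\epsilon\sim\Lambda\sim1$.

Where $|y|\lesssim\sqrt b$ we put $y=\sqrt b\,\hat y$ and rescale time by $\sqrt b$. The new Hamiltonian $\hat H=(H-1)/b$ converges in $C^{10}_{\rm loc}$ to that of the pendulum, $\cos x-\hat y^2/2$, and $\nabla_*$ is comparable to the full gradient. The period of the pendulum has non-zero derivative with respect to the energy, up to the centre. By the Morse lemma this persists for $\hat H$ away from the separatrix. At distance $R$ from the centre, dyadic annuli therefore have $\epsilon\sim R^2$ and $\Lambda\sim R$.

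Near the separatrix let $h=\hat H-\hat H(S_1)$. In Morse coordinates, a passage near the saddle takes a time of the form $\int_{|h|}^1f(p,h/p)\dd p/p$, with $f$ positive and $C^1$. Hence $T\sim|\log|h||$ and $|T'|\sim1/|h|$. Measure time from a fixed transversal. The $h$-derivative of the point reached at time $t$ is $\nabla\hat H/|\nabla\hat H|^2+\beta\nabla^\perp\hat H$, where
\[
|\partial_t\beta|=\big|\nabla\cdot(\nabla\hat H/|\nabla\hat H|^2)\big|\lesssim1/|h| .
\]
So annuli that are dyadic in $h$ have $\epsilon\sim1/T$ and $\Lambda\lesssim T$.

Take $E=\{|\sin y|\le C\sqrt b\}$ and $\Xi=1+R^{-1/2}+|\log|h||$ on $E$. Then $\Lambda/\epsilon\lesssim\Xi^2$ on each annulus, and we sum \eqref{annulus}. The weight is bounded in $L^{4,\infty}(\mathrm dx\dd\hat y)$, which gives the factor $b^{1/8}$.
\end{proof}

In the middle of a jet the frequency is not monotone. There we use the next lemma, whose first step is the identity of Howard~\cite{H}.

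\begin{lemma}\label{lem:core}
Let $U$ be sufficiently $C^2$-close to $\cos z$ on $[-3d,3d]$. If $c,j\in\R$, $\chi\in C^2_c(-3d,3d)$ and $\Phi=(U-c)\chi$, then $\|\chi\|\lesssim\|\Phi''-j^2\Phi+U\chi\|$.
\end{lemma}

\begin{proof}
Let $z_0$ be the maximum point of $U$. Up to small relative errors, $U=1$, $U''=-1$ and $U(z_0)-U=U'^2/2$.

Suppose $c\le U(z_0)$. Since $U+U''$ is small, it suffices to bound $\chi$ by
\[
R=\Phi''-j^2\Phi-U''\chi=(U-c)(\chi''-j^2\chi)+2U'\chi' .
\]
Pairing with $\bar\Phi$ gives $\int(U-c)^2|\chi'|^2+j^2\|\Phi\|^2=-\int R\bar\Phi$, so $j^2\|\Phi\|\le\|R\|$. Next,
\[
\operatorname{Re}\int(R+j^2\Phi)U'\bar\chi'=\int\Big(\tfrac32U'^2-\tfrac12(U-c)U''\Big)|\chi'|^2\ge\|U'\chi'\|^2 .
\]
We conclude with $\|\chi\|\le2\|(z-z_0)\chi'\|$.

Suppose $c>U(z_0)$ and let $V=1/(c-U)$. Pairing with $\bar\chi=-V\bar\Phi$ and completing the square,
\[
\operatorname{Re}\int(\Phi''-j^2\Phi+U\chi)\bar\chi\ge\int\Big(U-\tfrac14U'^2V\Big)|\chi|^2\ge\tfrac13\|\chi\|^2.\qedhere
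\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
If the statement fails, there is a sequence with $b\to0$ and $\|\phi\|_{H^1}=1$ along which the three terms on the right tend to zero. We omit the index and pass to subsequences freely.

\emph{Step 1: normalisation.} Suppose $|\lambda|\ge\sqrt b$. Let $e=D(KY)/b$, which tends to $\sin x$ in $C^2$, and $\alpha=ab/(i\lambda)$. Then $\tilde w=w-\alpha e$ and $\tilde\phi=\phi-\alpha e/K$ solve \eqref{res} with $a=0$. Testing with $\sin x$ shows that $\|\tilde\phi\|_{H^1}\gtrsim1+|\alpha|$, whereas $\|\Delta\tilde\phi+\tilde w\|+|\ip{\tilde\phi}1|=o(1+|\alpha|)$. After renormalising we may therefore assume
\begin{equation}\label{norm}
\|\phi\|_{H^{3/2}}+\sqrt b\,|a|=1,\qquad\|\Delta\phi+w\|+|\ip\phi1|\to0,
\end{equation}
and one of the following:
\[
\text{(A)}\quad|\lambda|\ge\sqrt b\ \text{ and }\ a=0;\qquad\qquad
\text{(B)}\quad|\lambda|\le\sqrt b\ \text{ and }\ \ip\phi{\sin x}\to0 .
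\]

\emph{Step 2: compactness.} The embedding $H^{1/2}\subset L^{4,2}$ gives $\|\Xi\mathbf 1_Ef\|\lesssim b^{1/8}\|f\|_{H^{1/2}}$. Together with \eqref{Y}, it shows that $\|\Xi\nabla_*\Phi\|\lesssim1$. By Lemma~\ref{lem:hardy} and duality, $w\mathbf 1_E\to0$ in $H^{-1/2}$, and $w$ is bounded in $L^2(\{|\cos y|\ge d\}\setminus E)$.

Near $y=\pi/2$ use an angle variable $\theta$ and the variable $z$ defined by $H=-\sin z$. These converge in $C^3$ to $x$ and $y-\pi/2$, and $D=-U(z)\partial_\theta$ with $U\to\cos z$ in $C^2$. Let $\zeta\in C^\infty_c(-3d,3d)$ equal $1$ on $[-2d,2d]$. By \eqref{Y}, \eqref{norm} and elliptic regularity,
\[
\|(\partial_z^2+\partial_\theta^2)(\zeta\Phi)+\zeta w\|\le C+o(1)\|\zeta w\| .
\]
Lemma~\ref{lem:core}, with $\chi=\zeta w_j/U$ and $c=\lambda/j$ for each $j\ne0$, gives $\|\zeta w\|\lesssim1$. The same holds near $y=3\pi/2$.

Thus $\Delta\phi$ is the sum of a bounded sequence in $L^2$ and a null sequence in $H^{-1/2}$. It follows that $\phi\to\phi_\infty$ strongly in $H^{3/2}$, where $\phi_\infty$ has zero mean and $w_\infty=-\Delta\phi_\infty\in L^2$. Let $a_\infty=\lim\sqrt b\,a$. We show that $\phi_\infty=0$ and $a_\infty=0$, which contradicts \eqref{norm}.

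\emph{Step 3: the limit equation.} By \eqref{Y}, $\Phi\to\phi_\infty$ in $L^2$. We have $w=D(\Phi-w)/(i\lambda)$, so $w_\infty=0$ if $|\lambda|\to\infty$. The same formula shows that $w$ is orthogonal to functions of $H$ in each jet, so $w_\infty$ has zero $x$-average. If $\lambda\to\lambda_\infty\in\R$, the $j$-th Fourier coefficients in $x$ of the limits satisfy
\[
(U-c)w_j=U\phi_j,\qquad U=\sin y,\quad c=\lambda_\infty/j,\quad j\ne0 .
\]

Suppose $\lambda_\infty\ne0$. Then $\chi=(w_j-\phi_j)/c\in L^2$ satisfies $\phi_j=(U-c)\chi$ and $w_j=U\chi$. Hence
\[
0=\int|\phi_j'|^2+j^2|\phi_j|^2-U\chi\bar\phi_j=\int|\phi_j'-U'\chi|^2+j^2|\phi_j|^2 .
\]
Indeed, the two integrands differ by the derivative of $U'(U-c)|\chi|^2$. This function has one-sided limits at the zeros of $U-c$, and they vanish because $\chi\in L^2$. So $\phi_\infty=0$.

Unless $\lambda\to0$, we are in case (A) and the proof is finished. If $\lambda\to0$, then $w_j=\phi_j$, so $\phi_\infty=\alpha_1\cos x+\alpha_2\sin x$.

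\emph{Step 4: the case $\lambda\to0$.} Along an orbit, \eqref{res} reads $\frac{\mathrm d}{\mathrm dt}(e^{i\lambda t}w)=e^{i\lambda t}\frac{\mathrm d}{\mathrm dt}\Phi$.

Suppose $|\lambda|/\sqrt b\to\infty$, so that we are in case (A). On each side of the cell around $y=0$ there is an orbit of period $2\pi/|\lambda|$, at height $|y|\sim|\lambda|$. Over a period of it, $\int e^{i\lambda t}\Phi\dd t=0$. The two orbits tend to the line $y=0$, and they run in opposite directions at asymptotically constant speed. Hence $\int e^{\pm ix}\phi_\infty(x,0)\dd x=0$, and $\phi_\infty=0$.

Suppose $\lambda/\sqrt b\to\lambda_*\in\R$. At the saddle, \eqref{res} gives $w(S_1)=0$. Along both homoclinic orbits we therefore have $\int_\R e^{i\lambda t}(\Phi-\Phi(S_1))\dd t=0$. After rescaling, these orbits converge to those of the pendulum,
\[
1+\cos x=2\operatorname{sech}^2s,\qquad\sin x=\pm2\tanh s\operatorname{sech}s,\qquad\hat y=\mp2\operatorname{sech}s,
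\]
and they approach the saddle at a uniform exponential rate. The rescaled $\Phi$ is bounded in $C^{1/2}$ on the closed cell and tends to $\phi_\infty(x,0)+a_\infty\hat y$. By dominated convergence,
\[
\alpha_1\int e^{i\lambda_*s}\operatorname{sech}^2s\dd s\pm(i\lambda_*\alpha_2-a_\infty)\int e^{i\lambda_*s}\operatorname{sech}s\dd s=0 .
\]
The integrals equal $\pi\lambda_*/\sinh(\pi\lambda_*/2)$ and $\pi\operatorname{sech}(\pi\lambda_*/2)$, which are positive. So $\alpha_1=0$ and $a_\infty=i\lambda_*\alpha_2$. In case (A), $a_\infty=0$ and $|\lambda_*|\ge1$. In case (B), $\alpha_2=0$. Either way $\alpha_2=a_\infty=0$.
\end{proof}

From now on $b\in(0,b_0)$ is fixed, and $r$ is so small that \eqref{close} holds in the situation of \eqref{K}.

\section{Concentration near travelling waves}\label{sec:gap}

We first show that a solution close to a travelling wave, but different from one, cannot remain at low frequencies.

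\begin{lemma}\label{lem:gap}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\eta>0$ be small, $L=\eta^{-1/10}$ and $1\le N\le\eta^{-\varepsilon_0}$. There is no $C^1$ curve $\omega(t)$, $|t|\le L$, of zero-mean trigonometric polynomials of degree at most $N$ such that
\[
\omega(0)^\sharp\in\cB(3r),\qquad\eta/2\le\rho(\omega(0))\le3\eta,
\]
and $\|\partial_t\omega+\{\psi,\omega\}\|\le\eta^2$ whenever $\omega(t)^\sharp\in\cB(4r)$.
\end{lemma}

\begin{proof}
Suppose there is one. We write $O_*$ for bounds that hold up to a constant and an absolute power of $N$. We may assume that $\omega_0:=\omega(0)=\omega(0)^\sharp$. Let $H=H_{\omega_0}$, let $K$ be as in \eqref{K}, and write
\[
\omega(t)^\sharp=\omega(t,x+\xi(t),y)=\omega_0+v,\qquad\phi=(-\Delta)^{-1}v,\qquad a=c(\omega_0)-\xi' .
\]
As long as $\|v\|\le\eta^{0.9}$, we have
\[
\partial_tv+Dv+D\omega_0+\{\phi+ay,\omega_0+v\}=O_*(\eta^2).
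\]
Testing with $\sin x$ gives $a=O_*(\eta+\|v\|)$. By \eqref{K},
\begin{equation}\label{veq}
\partial_tv+D\big(v-K(\phi+aY)\big)+D\omega_0=e,\qquad\|e\|_{H^2}=O_*(\eta^2+\|v\|^2),
\end{equation}
and $D(KY)=-\partial_x\omega_0+O_*(\eta)$.

\emph{Step 1: $v=O_*(\eta)$ on $[-L,L]$.} Let $q=\omega_0-\Pi\omega_0$. Then $Dq=D\omega_0$, and $\|q\|=O_*(\eta)$ by \eqref{avg}. With $p=(v+q)/K-\phi$,
\[
\frac{\mathrm d}{\mathrm dt}\Big(\tfrac12\ip{v/K-\phi}v+\ip{q/K}v\Big)=-\ip{D(Kp)}p+a\ip{D(KY)}p+\ip ep .
\]
The first term equals $-\frac12\ip{DK}{p^2}$. For the second we use
\[
\partial_x\omega_0/K-\partial_x\psi_0=O_*(\eta),\qquad\ip{DY}q=\ip{DY}{\omega_0}=-\ip{\partial_x\psi_0}{\omega_0}=0 .
\]
All three terms are thus $O_*(\eta^{2.7})$. The functionals $I_i$ change by $O(L\eta^2)$, so $\ip v{I_i'(\omega_0)}=O(\eta^{1.8})$. Lemma~\ref{lem:coer} gives $\|v\|^2\lesssim\|q\|\|v\|+O_*(\eta^{2.6})$. For small $\varepsilon_0$ this closes the bootstrap and proves the claim.

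\emph{Step 2: $v$ varies slowly.} For $\zeta\in C_c^\infty(-1,1)$ put $v_\zeta(\lambda)=\int\zeta(t/L)e^{-i\lambda t}v\dd t$, and similarly for $\phi$, $a$ and $e$. Then
\[
(D+i\lambda)v_\zeta=D\big(K(\phi_\zeta+a_\zeta Y)\big)+F,\qquad
F=L^{-1}v_{\zeta'}-L\hat\zeta(L\lambda)D\omega_0+e_\zeta .
\]
Apply Proposition~\ref{prop:lin} to $v_\zeta-F/(i\lambda)$ and $\phi_\zeta-F/(i\lambda K)$. Since $v_\zeta$ has degree at most $N$, we get $\|v_\zeta\|=O_*(\|F\|_{H^2}/|\lambda|)$. For $|\lambda|\ge L^{-1/2}$ this gives
\[
\|v_\zeta(\lambda)\|=O_*\big(L^{-1/2}\|v_{\zeta'}(\lambda)\|+\eta L^{-3}\big).
\]
We iterate eight times and bound the last term by $O_*(L\eta)$. Thus $\|v_\zeta(\lambda)\|=O_*(\eta L^{-3})$ for these $\lambda$.

Take $\zeta=1$ near $0$. Since $v(0)=0$, we have $2\pi v(t)=\int(e^{i\lambda t}-1)v_\zeta\dd\lambda$ for $|t|\le1$. The range $L^{-1/2}\le|\lambda|\le L^2$ contributes $O_*(\eta/L)$. Both $\zeta(t/L)v$ and its time derivative are $O_*(\eta L^{1/2})$ in $L^2_tL^2$. By Cauchy--Schwarz and Plancherel, the ranges $|\lambda|\le L^{-1/2}$ and $|\lambda|\ge L^2$ then contribute $O_*(\eta L^{-1/4})$ and $O_*(\eta L^{-1/2})$. So $v=O_*(\eta L^{-1/4})$ on $[0,1]$.

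Finally, integrate \eqref{veq} over $[0,1]$ and pair with $D\omega_0$, which is orthogonal to $\partial_x\omega_0$. We obtain $\rho(\omega_0)^2=O_*(\eta^2L^{-1/4})$. This is a contradiction if $\varepsilon_0$ and $\eta$ are small.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $a_0=1/4800$. For all $\eta>0$,
\[
\mu_\nu\big(\omega^\sharp\in\cB(2r),\ \nu^{a_0}\le\rho(\omega)\le\eta\big)\lesssim\eta^{600}.
\]
\end{proposition}

\begin{proof}
Let $p=600$. By dyadic summation it suffices to treat the event $\omega^\sharp\in\cB(2r)$, $\eta\le\rho\le2\eta$, for small $\eta$ and $\nu\le\eta^{8p}$. Take a stationary solution on $|\tau|\le\nu L$, with $W(0)=0$. By \eqref{sup} and Doob's inequality, outside an event of probability $O(\eta^p)$ we have on this interval
\[
\|\omega\|_m\le\eta^{-p-1},\qquad\|W\|_m\le\nu^{1/4}\le\eta^{2p}.
\]
Let $N=\eta^{-3p/m}\le\eta^{-\varepsilon_0}$ and $\tilde\omega(t)=P_N(\omega-W)(\nu t)$. Then $\|\tilde\omega(t)-\omega(\nu t)\|_k\le\eta^{2p-2}$. While $\tilde\omega^\sharp\in\cB(4r)$, the $p$-Laplacian term is bounded in $L^2$, so $\tilde\omega$ solves \eqref{euler} with an error of size
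\[
O\big(\nu N^m\eta^{-p-1}+\nu+\eta^{2p-2}+N^{1-m}\eta^{-2p-2}\big)\le\eta^2 .
\]
Lemma~\ref{lem:gap} now excludes the event at time $0$.
\end{proof}

\section{Continuity in the slow time}\label{sec:cont}

\subsection{A conserved functional adapted to the data}
Let $\ell>0$ be small. We consider data such that
\begin{equation}\label{data}
\omega_0^\sharp\in\cB(2r),\qquad\rho(\omega_0)\le\ell^6,\qquad\ell M^2\le1,\quad\text{where }M=\|\omega_0\|_m\ge1 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:ref}
Assume \eqref{data} and $\omega_0=\omega_0^\sharp$. There are $N\in[\ell^{-1/m},\ell^{-2/m}]$ and a smooth zero-mean function $\bar\omega$ such that, with $\bar H=P_N\psi_0-c(\omega_0)y$:
\begin{enumerate}[label=(\textit{\roman*})]
\item $\{\bar H,\bar\omega\}=0$. Moreover, $\bar\omega$ is a single function of $\bar H$ on the union of each cell and its two adjacent layers $|\bar H-\bar H(S_i)|\le1/N$.
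\item $\|\bar\omega-P_N\omega_0\|_m\le M/100$.
\item $\|\bar\omega-P_N\omega_0\|_j\lesssim_jN^{j-m}M\le N^j\ell^{1/2}$ for every integer $j\ge0$.
\end{enumerate}
\end{lemma}

In the next estimate it is essential that the constant $8$ does not depend on $m$.

\begin{lemma}\label{lem:arnold}
Let $\omega$ solve \eqref{slow} with data satisfying \eqref{data}. Let $\tau_*$ be the minimum of $\ell$ and the first time at which $\|\omega(\tau)^\sharp-\omega_0^\sharp\|_k=2\ell^{1/100}$. There is a martingale $\mathcal M$, with $\mathcal M_0=0$ and $\langle\mathcal M\rangle\lesssim\ell$, such that for $\tau\le\tau_*$
\begin{equation}\label{arnold}
c_1\|\omega(\tau)^\sharp-\omega_0^\sharp\|^2+\int_0^\tau X\le8\ell M^2+C\ell+\mathcal M_\tau ,
\end{equation}
where $c_1>0$ is a constant.
\end{lemma}

\begin{proof}
We may assume $\omega_0=\omega_0^\sharp$. Put $v=\omega(\tau)^\sharp-\bar\omega$, so that $\|v\|_k\lesssim\ell^{1/100}$ for $\tau\le\tau_*$. Since $m$ is large, every absolute power of $N$ below is $o(\ell^{-1/100})$.

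\emph{Step 1: the functional.} Let $\Sigma_\pm$ be the strips bounded by the horizontal lines through the saddles of $\bar H$. By Lemma~\ref{lem:div}, $\nabla\bar H=g_1\nabla\bar\omega$ with $g_1=1+O(r)$. Hence $\bar H=G_\pm(\bar\omega)$ on $\Sigma_\pm$. The functions $g_j=G_\pm^{(j)}(\bar\omega)$, $j\ge1$, satisfy $\nabla g_j=g_{j+1}\nabla\bar\omega$, so they are smooth on $\T^2$ by Lemma~\ref{lem:div} with $\bar\omega$ in place of $H$.

By Lemma~\ref{lem:ref}, $\|\nabla\bar\omega\|_{C^{n+1}}+\|\nabla\bar H\|_{C^{n+1}}$ is $O(N^n)$ for $n\ge0$, and $O(N^{n+4-m}M)$ for $n\ge m$. Induction on \eqref{tame} gives
\begin{equation}\label{gj}
\|g_j\|_{C^n}\lesssim N^{n+2j}\quad(n\ge0),\qquad\|g_j\|_{C^n}\lesssim N^{n-m+2j+4}M\quad(n\ge m).
\end{equation}
Let $J=1000$. Extend $G_\pm$ past the ends of its domain by Taylor polynomials of degree $m+J$. At all the values used below, $|G_\pm^{(j)}|\lesssim N^{2j}$ for $1\le j\le m+J$, and $G_\pm'=1+O(r)$.

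Let $I$ be the functional of Lemma~\ref{lem:cons} with these $G_\pm$ and $c=c(\omega_0)$. The assumptions of that lemma hold up to time $\tau_*$, by Lemma~\ref{lem:ref}(\textit{i}) and $\|v\|_{L^\infty}=o(1/N)$. Define
\[
Q(\omega)=I(\omega)-I(\bar\omega)-\tfrac12\|\omega\|_{-1}^2+\tfrac12\|\bar\omega\|^2_{-1}+\tfrac12\sum_i\big(I_i(\omega)-I_i(\bar\omega)\big)^2 .
\]
This functional is invariant under $x$-translations, and the Euler term does not appear in its It\^o formula. Both $Q'(\bar\omega)=(-\Delta)^{-1}(P_N\omega_0-\bar\omega)$ and $\ip v{\sin x}$ are $O(\ell^{1/2})$. By Taylor's formula and Lemma~\ref{lem:coer},
\begin{equation}\label{Q}
2Q(\omega(\tau))\ge c_1\|\omega(\tau)^\sharp-\omega_0\|^2-C\ell,\qquad Q(\omega_0)\le C\ell .
\end{equation}

\emph{Step 2: the dissipation.} Writing $G$ for $G_\pm$, we have
\[
Q'(\omega^\sharp)-v=\big[G(\bar\omega+v)-G(\bar\omega)-v\big]-(-\Delta)^{-1}v+Q'(\bar\omega)+\sum_i\big(I_i(\omega)-I_i(\bar\omega)\big)I_i'(\omega^\sharp).
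\]
The bracket equals $(g_1-1)v+\sum_{1<j<J}g_jv^j/j!+v^JR$. By \eqref{gj},
\[
\|(g_1-1)v\|_m\lesssim r\|v\|_m+N^6M\|v\|_{L^\infty},
\]
and in the same way the terms with $1<j<J$ are $o(\|v\|_m+M)$. Since $N^{2(m+J)}\le\ell^{-5}$, the Taylor remainder satisfies $\|R\|_{L^\infty}\lesssim\ell^{-5}$ and $\|R\|_m\lesssim\ell^{-5}(\|v\|_m+M)$. As $\|v\|_{L^\infty}^{J-1}\lesssim\ell^9$, the term $v^JR$ is $o(\|v\|_m+M)$ too. So is the sum over $i$. Also $\|v\|_{m-2}\le\|v\|_m/100+C\|v\|$ and $\|Q'(\bar\omega)\|_m\le M/100$. For small $r$ and $\ell$ we obtain
\[
\|Q'(\omega^\sharp)-v\|_m\le\tfrac1{10}(\|v\|_m+M).
\]
Since $\|\bar\omega\|_m\le2M$, it follows that
\[
\ip\omega{Q'(\omega)}_m\ge\|\omega\|_m\big(0.9\,\|\omega\|_m-2.3\,M\big)\ge\tfrac12X-4M^2 .
\]
Up to time $\tau_*$, the $p$-Laplacian term, the It\^o correction and the noise coefficient of $Q$ are bounded. The It\^o formula for $2Q$ and \eqref{Q} give \eqref{arnold}.
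\end{proof}

\subsection{The hole-filling argument}

\begin{proposition}\label{prop:cont}
Let $\ell_0$ be a small dyadic number, let $\nu$ be small depending on $\ell_0$, and let $\omega$ be a stationary solution of \eqref{slow}. Outside an event of probability $O(\ell_0^2)$, the conditions
\[
\omega(0)^\sharp\in\cB(r),\qquad\rho(\omega(0))\le\ell_0^6,\qquad X(0)\le\ell_0^{-1/2}
\]
imply $\sup_{\tau\le\ell_0}\|\omega(\tau)^\sharp-\omega(0)^\sharp\|_k\le\ell_0^{1/100}$.
\end{proposition}

\begin{proof}
Let $\ell_*$ be the smallest dyadic number with $\ell_*^6\ge\nu^{a_0}$. Below, $\ell$ is dyadic and $\ell_*\le\ell\le\ell_0$.

\emph{Step 1: the exceptional event.} Call a time $s$ \emph{$\ell$-bad} in either of the following cases.
\begin{itemize}
\item $\omega(s)^\sharp\in\cB(2r)$ and $\ell^6<\rho(\omega(s))\le\ell^{1/200}$.
\item $\omega(s)$ satisfies \eqref{data}, and the inequality
\begin{equation}\label{good}
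c_1\|\omega(\tau)^\sharp-\omega(s)^\sharp\|^2+\int_s^\tau X\le8\ell X(s)+\ell^{1/4}
\end{equation}
fails for some $\tau$ up to the stopping time of Lemma~\ref{lem:arnold} started at $s$.
\end{itemize}
Each fixed $s$ is $\ell$-bad with probability $O(\ell^3)$. This follows from Proposition~\ref{prop:gap} in the first case. In the second it follows from the Markov property, Lemma~\ref{lem:arnold} and $\E\sup|\mathcal M|^{12}\lesssim\ell^6$.

Now use Fubini's theorem, Markov's inequality and \eqref{sup}. Outside an event of probability $O(\ell_0^2+\nu)$, we have $\|\omega\|_m\le\nu^{-2}$ on $[0,\ell_0]$, and for every $\ell$ the $\ell$-bad times in $[0,\ell_0]$ have measure at most $\ell/4$ and do not include $0$. We work outside this event. Descending through the scales gives $\rho(\omega(0))\le\ell^6$ for all $\ell$.

Let $[0,\bar\tau]\subset[0,\ell_0]$ be the largest interval on which
\begin{equation}\label{boot}
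\|\omega(\tau)^\sharp-\omega(\tau')^\sharp\|_k\le\max(|\tau-\tau'|,\ell_*)^{1/100}.
\end{equation}
By continuity it suffices to improve this bound strictly on $[0,\bar\tau]$.

\emph{Step 2: decay of the dissipation.} Fix $\tau\le\bar\tau$ and let $\mathcal D(\ell)=\int_{(\tau-\ell)_+}^\tau X$. We find, by downward induction, times $s_\ell\in[(\tau-\ell)_+,(\tau-\ell/2)_+]$ which are not $\ell$-bad and such that
\begin{equation}\label{ind}
\rho(\omega(s_\ell))\le\ell^6,\qquad\ell X(s_\ell)\le4\ell^{1/25},\qquad\mathcal D(\ell/2)\le(\ell/2)^{1/25}.
\end{equation}
By \eqref{boot}, the first two conditions make \eqref{good} available on $[s_\ell,\tau]$.

If $\ell\ge\tau$, take $s_\ell=0$. Then \eqref{good} gives $\mathcal D(\ell/2)\le8\ell^{1/2}+\ell^{1/4}$, which is enough.

If $\ell<\tau$, then \eqref{ind} holds for $2\ell$. By \eqref{boot}, $\rho\le(2\ell)^6+C\ell^{1/100}\le\ell^{1/200}$ on $[\tau-\ell,\tau-\ell/2]$. At least half of this interval is not $\ell$-bad. So it contains a time $s_\ell$, not $\ell$-bad, with
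\[
\ell X(s_\ell)\le4\big(\mathcal D(\ell)-\mathcal D(\ell/2)\big).
\]
The first two conditions in \eqref{ind} follow. Then \eqref{good} gives $\mathcal D(\ell/2)\le32(\mathcal D(\ell)-\mathcal D(\ell/2))+\ell^{1/4}$, and so
\[
\mathcal D(\ell/2)\le\tfrac{32}{33}\,\ell^{1/25}+\ell^{1/4}\le(\ell/2)^{1/25},
\]
because $32/33<2^{-1/25}$.

\emph{Step 3: interpolation.} By \eqref{good} and \eqref{ind}, the oscillation of $\omega^\sharp$ in $L^2$ on $[s_\ell,\tau]$ is $O(\ell^{1/50})$. We interpolate with $\|\omega(s_\ell)\|_m\le\ell^{-1/2}$ and $\|\omega(\tau)\|_m\le\nu^{-2}$. Since $a_0$ is absolute and $m$ is large,
\[
\|\omega(s_\ell)^\sharp-\omega(s_{\ell/2})^\sharp\|_k\lesssim\ell^{1/60},\qquad
\|\omega(s_{\ell_*})^\sharp-\omega(\tau)^\sharp\|_k\lesssim\ell_*^{1/60}.
\]
Summing gives $\|\omega(s_\ell)^\sharp-\omega(\tau)^\sharp\|_k\lesssim\ell^{1/60}$.

Let now $0\le\tau-\tau'\le\ell/2$, and let $s'_\ell$ be the time associated with $\tau'$. The intervals $[s_\ell,\tau]$ and $[s_\ell',\tau']$ intersect, so the same interpolation gives $\|\omega(s_\ell)^\sharp-\omega(s'_\ell)^\sharp\|_k\lesssim\ell^{1/60}$. Hence the left side of \eqref{boot} is $O(\max(|\tau-\tau'|,\ell_*)^{1/60})$. For small $\ell_0$ this is a strict improvement.
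\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{A relation between conserved quantities on stationary solutions}

\begin{lemma}\label{lem:rel}
Let $\omega_*\in\cS\cap\cB(r)$. There is a non-constant $\Psi\in L^2$ with the following property. For every $\varepsilon>0$ there are a functional $I$ satisfying the assumptions of Lemma~\ref{lem:cons} near $\omega_*$, with smooth $G_\pm$, and a functional $J(\omega)=\ip{\{\psi,\omega\}}q$ with $q\in C^1$, such that
\[
\|I'(\omega_*)-\Psi\|\le\varepsilon,\qquad\|J'(\omega_*)-\Psi\|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Take $H=\psi_*$. By \eqref{K}, $\nabla\omega_*=K\nabla H$ and $DK=0$. Let $Sv=v/K-(-\Delta)^{-1}v$ and $\mathcal H=(\ker D)^\perp$, which is the closure of $D(C^\infty)$. Since $I_i'(\omega_*)\in\ker D$, Lemma~\ref{lem:coer} shows that $\ip{Sv}v$ is coercive on $\mathcal H_0=\mathcal H\cap\{\sin x\}^\perp$. So there is $z\in\mathcal H_0$ with $Sz-Y\perp\mathcal H_0$.

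The function $\partial_x\omega_*=-D(KY)$ spans a complement of $\mathcal H_0$ in $\mathcal H$. It satisfies $S\partial_x\omega_*=0$ and $\ip Y{\partial_x\omega_*}=-\frac12\int D(KY^2)=0$. Hence $Sz-Y\perp\mathcal H$, that is,
\[
\Psi:=Sz\in Y+\ker D .
\]
This function is not constant, because $D\Psi=-\partial_x\psi_*\ne0$.

We have $J'(\omega)=-\{\psi,q\}+(-\Delta)^{-1}\{\omega,q\}$, so $J'(\omega_*)=-SD(Kq)$. As $z\in\mathcal H$, such functions approximate $\Psi$.

On each cell and each jet, an element of $\ker D$ is a function of $H$, hence of $\omega_*$. It can be approximated in $L^2$ by smooth functions of $\omega_*$ that vanish near the separatrices. On each of the two strips bounded by the lines through the saddles, $Y-y$ is also a function of $\omega_*$. It is constant near each cell, with the values required by Lemma~\ref{lem:cons} for $c=1$. Smoothing it and adding the two parts gives $G_\pm$.
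\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\mathcal V_b=\{\omega:\omega^\sharp\in\cB(r)\}$, with $r=r(b,m)$. Let $\mathcal U$ be the union of the images of the sets $\mathcal V_b$, $0<b<b_0$, under translations, rotations by $\pi/2$ and multiplication by positive constants. Then (\textit{i}) holds. By separability and the symmetries noted in Section~\ref{sec:prob}, it suffices to prove that $\mu(\mathcal V_b\cap\cS)=0$.

Suppose not. Along a subsequence, the restrictions of $\mu_\nu$ to $\{\|\omega\|_m\le M\}$ converge in $H^k$ to a measure $\mu'\le\mu$ of mass $1-O(M^{-2})$. Fix $M$ such that $\mu'(\mathcal V_b\cap\cS)>0$. Then there is $\omega_*\in\cS\cap\cB(r)$ such that
\[
p_B:=\mu'(\omega\in\cS,\ \omega^\sharp\in B)>0
\]
for every open ball $B\subset H^k$ centred at $\omega_*$. Let $\Psi$, $I$, $J$ be given by Lemma~\ref{lem:rel}. Choose $B$ so small that $2B\subset\cB(r)$, and that on $2B$ Lemma~\ref{lem:cons} applies to $I$ and both $I'$ and $J'$ are within $2\varepsilon$ of $\Psi$. Then $I-J$ is $4\varepsilon$-Lipschitz on $2B$ for the $L^2$ norm. Below, only the constants $C_\varepsilon$ depend on $\varepsilon$.

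Let $\ell$ be small and dyadic, and take a stationary solution of \eqref{slow}. With distances taken in $H^k$ and $\tau_*$ from Lemma~\ref{lem:arnold}, define
\begin{align*}
\mathcal A&=\{\omega(0)^\sharp\in B,\ \operatorname{dist}(\omega(0),\cS)<\ell^7,\ X(0)\le M^2\},\\
\mathcal G&=\mathcal A\cap\{\tau_*=\ell,\ \operatorname{dist}(\omega(\ell),\cS)<\ell^7\}.
\end{align*}
By the portmanteau theorem, Proposition~\ref{prop:cont} and stationarity,
\begin{equation}\label{AG}
\liminf_{\nu\to0}\PP(\mathcal A)\ge p_B,\qquad
\limsup_{\nu\to0}\PP(\mathcal A\setminus\mathcal G)\le C\ell^2+\mu\big(0<\operatorname{dist}(\cdot,\cS)\le2\ell^{1/100}\big).
\end{equation}
The last bound tends to zero with $\ell$.

On $\mathcal A$, let $\mathcal N=\int_0^\ell\ip{f_\tau}{\mathrm dW}$, where $f_\tau=I'(\omega(\tau))$ for $\tau\le\tau_*$ and $f_\tau=\Psi$ afterwards. Each $f_\tau$ is within $2\varepsilon$ of an $x$-translate of $\Psi$. These translates form a compact set of non-constant functions, and the noise is non-degenerate. So, for small $\varepsilon$, the quadratic variation of $\mathcal N$ is comparable to $\ell$, uniformly in $\varepsilon$. Comparing the second and fourth moments gives
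\[
\E\big[|\mathcal N|\mathbf 1_{\mathcal A}\big]\ge c_2\sqrt\ell\,\PP(\mathcal A),\qquad c_2>0 .
\]

On the other hand, $I$ is invariant under $x$-translations and $J$ vanishes on $\cS$. On $\mathcal G$, the It\^o formula and Lemma~\ref{lem:cons} therefore give
\[
|\mathcal N|\le|I(\omega(\ell))-I(\omega(0))|+C_\varepsilon\int_0^\ell X
\le4\varepsilon\|\omega(\ell)^\sharp-\omega(0)^\sharp\|+C_\varepsilon\ell^7+C_\varepsilon\int_0^\ell X .
\]
Taking expectations in \eqref{arnold}, we have $\E[\|\omega(\tau_*)^\sharp-\omega(0)^\sharp\|^2\mathbf 1_{\mathcal A}]\le C\ell M^2\,\PP(\mathcal A)$. We combine these bounds and divide by $\sqrt\ell$:
\[
c_2\,\PP(\mathcal A)\le C\varepsilon M\,\PP(\mathcal A)+C_\varepsilon\sqrt\ell+C\,\PP(\mathcal A\setminus\mathcal G)^{1/2}.
\]
Fix $\varepsilon$ with $C\varepsilon M\le c_2/2$. Letting $\nu\to0$ and then $\ell\to0$, we get $p_B=0$ from \eqref{AG}. This is a contradiction.
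\end{proof}

\subsection{The measures charge travelling waves}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We take $c_0=b_0^2$. Consider a sequence $\gamma_j\to0$, non-degenerate noises satisfying \eqref{noise}, and limit measures $\mu^j$. It suffices to show that $\liminf\mu^j(\cT\setminus\cS)>b_0^2$. For each $j$, choose a stationary measure $\pi^j$ of the corresponding equation at Prokhorov distance at most $1/j$ from $\mu^j$ in $H^k$. Expectations are taken under $\pi^j$, and we omit the index of $\gamma$ and $\kappa$.

\emph{Step 1: concentration on $E_1$.} Let $v=\omega-P_1\omega$. Monotonicity of the $p$-Laplacian and the Sobolev embedding give, for some $c>0$,
\[
\int|\nabla\omega|^{2m-2}\nabla\omega\cdot\nabla(\omega-\psi)\ge c\|\nabla(\omega-\psi)\|_{L^{2m}}^{2m}-C\|\omega\|^{2m-1}\|v\|_1 .
\]
By \eqref{balance} and the moment bounds, $\E\|v\|_m^2+\gamma\,\E\|\nabla(\omega-\psi)\|^{2m}_{L^{2m}}\lesssim\kappa^2+\gamma^2$. Hence
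\begin{equation}\label{mom}
\E\|v\|_m^2\lesssim\gamma,\qquad\E\|\nabla\omega\|_{L^{2m}}^{2m}\lesssim1 .
\end{equation}
We may thus assume that $\pi^j$ and $\mu^j$ converge in $H^k$ to a measure $\pi$ on $E_1$.

\emph{Step 2: identification of $\pi$.} Let $f(\omega)=F(\|\omega\|^2,\int\Gamma(\omega))$, with $F$ and $\Gamma$ smooth and compactly supported. Since $f$ is conserved by \eqref{euler}, stationarity gives
\[
\E\Big[\tfrac12\sum_n\sigma_n^2f''(e_n,e_n)-\ip{P_1\omega}{f'}\Big]
=\E\Big[\ip v{f'}_m+\gamma\int|\nabla\omega|^{2m-2}\nabla\omega\cdot\nabla f'\Big].
\]
We have $|\nabla f'|\lesssim|\nabla\omega|$. The chain rule and the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{comp}
\|f'(\omega)\|_m\lesssim\|\omega\|_m+\|\nabla\omega\|_{L^{2m}}^m .
\end{equation}
By \eqref{mom} the right side of the identity tends to zero. So $\int\mathcal Lf\dd\pi=0$, where $\mathcal L=\frac12\Delta_\omega-\omega\cdot\nabla_\omega$ on $E_1\simeq\R^4$.

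Let $\mathsf G$ be the compact group generated by the translations and the rotation by $\pi/2$. Write the elements of $E_1$ as in Theorem~\ref{thm2}, with $A,B\ge0$. The $\mathsf G$-invariant polynomials are generated by $A^2+B^2$ and $A^2B^2$, hence by
\[
\|\omega\|^2=2\pi^2(A^2+B^2)\qquad\text{and}\qquad\int\omega^4=\tfrac32\pi^2(A^4+B^4+4A^2B^2).
\]
Taking $\Gamma(s)=s^4$ on a large interval, we see that the functions $f$ include, on $E_1$, all invariant polynomials multiplied by radial cut-offs. By density, the $\mathsf G$-average $\bar\pi$ of the measure $\pi$ satisfies $\int\mathcal Lf\dd\bar\pi=0$ for all $f\in C_c^\infty(E_1)$. Its Fourier transform then solves $\xi\cdot\nabla g=-|\xi|^2g/2$, so $\bar\pi$ is an isotropic Gaussian measure.

Under $\bar\pi$, the variables $A^2$ and $B^2$ are independent and exponential. The set in Theorem~\ref{thm2}(\textit{i}) therefore has probability $2b_0^2/(1+b_0^2)$. It contains a compact $\mathsf G$-invariant set $\mathcal K$ with $\pi(\mathcal K)=\bar\pi(\mathcal K)>b_0^2$.

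\emph{Step 3: conclusion.} Cover $\mathcal K$ by finitely many of the sets $\mathcal V^i$ whose union is $\mathcal U$. Let $\rho_i$ be the function on $\mathcal V^i$ obtained from $\rho$ by the corresponding symmetry. The open set
\[
\mathcal O_\eta=\bigcup_i\{\omega\in\mathcal V^i:\rho_i(\omega)<\eta\}
\]
contains $\mathcal K$, so $\liminf\mu^j(\mathcal O_\eta)\ge\pi(\mathcal K)$. Proposition~\ref{prop:gap} and the portmanteau theorem give $\mu^j(\mathcal O_\eta\setminus\cT)\le C\eta^{600}$, uniformly in $j$. Theorem~\ref{thm2} gives $\mu^j(\mathcal O_\eta\cap\cS)=0$. Letting $\eta\to0$, we obtain $\liminf\mu^j(\cT\setminus\cS)\ge\pi(\mathcal K)>b_0^2$.
\end{proof}

\begin{remark}\label{rem:gamma0}
The assumption $\gamma>0$ serves only to control the last term of \eqref{comp}. If $\gamma=0$, then \eqref{balance} gives $\E\|v\|_m^2\lesssim\kappa^2$. The same proof then yields $\mu(\cT\setminus\cS)\ge c_0$ for non-degenerate noise with small $\kappa$, provided that $\E_{\mu_\nu}\|\nabla\omega\|_{L^{2m}}^{2m}\le1/\kappa$ along the sequence defining $\mu$. We have not been able to prove this bound.
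\end{remark}

\appendix

\section{Smooth approximation along streamlines}

\begin{proof}[Proof of Lemma~\ref{lem:ref}]
\emph{Step 1: choice of $N$.} Write $\omega_N=P_N\omega_0$ and $\Lambda=\log(1/\ell)$. Summing over dyadic $N$,
\[
\sum_N\big(N^{2m}\|\omega_0-\omega_N\|^2+N^{-2}\|\omega_N\|^2_{m+1}\big)\lesssim M^2 .
\]
So there is $N\in[\ell^{-1/m},\ell^{-2/m}]$ such that, with $\delta=\Lambda^{-1/2}N^{-m}M\in[\ell^3,\ell^{1/2}]$,
\[
\|\omega_0-\omega_N\|\lesssim\delta,\qquad\|\omega_N\|_n\lesssim N^n\delta\quad(n\ge m+1).
\]
Note that $N^{m+1}\delta\ge1$. We have $\|\{\bar H,\omega_0\}\|_{L^4}\lesssim\rho(\omega_0)^{1/2}+\|\omega_0-\omega_N\|\lesssim\delta$. By \eqref{avg}, the average $\Pi$ along the orbits of $\bar H$ satisfies
\begin{equation}\label{nearker}
\|\omega_N-\Pi\omega_0\|\lesssim\delta .
\end{equation}

\emph{Step 2: a class of functions.} Call a locally defined function $f$ \emph{controlled} if $\|f\|_{C^2}\lesssim1$ and $\|f\|_{H^n}\lesssim_nN^n\delta$ for all $n\ge m+1$. The functions $\omega_N$, $\bar H$, $\nabla\bar H$ and $\nabla^2\bar H$ are controlled. By the Moser inequalities, the class is stable under products, under fixed smooth functions, and under composition with controlled uniformly bi-Lipschitz charts and their inverses. It is also stable under averaging in one variable or over rotations.

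If $F$ is a controlled function of one variable, then $F(\bar H)$ is controlled, even near a saddle. Indeed, the top term $F^{(n)}(\bar H)(\nabla\bar H)^{\otimes n}$ is $O(\|F\|_{H^n})$ in $L^2$, by the coarea formula. Every other term is bounded by $\|F\|_{C^j}\prod_{l\le j}\|\bar H\|_{C^{i_l}}$ with $j<n$ and $\sum i_l=n$. This is $O(N^n\delta)$, by interpolation between the $C^2$ bounds and $\|F\|_{C^{n-1}}+\|\bar H\|_{C^n}\lesssim N^n\delta$.

\emph{Step 3: local constructions.} Cover $\T^2$ by a bounded number of invariant regions of fixed size: discs around the centres, regular annuli, and neighbourhoods of the two separatrices. On each we construct a controlled function $f$, constant on orbits, with $\|f-\Pi\omega_0\|\lesssim\delta\Lambda^{1/2}$.

Near a centre, taken as origin, Taylor's formula gives $\bar H=\bar H(0)\pm\,z\cdot B(z)z$ with $B$ positive definite and controlled. So the Morse chart $B(z)^{1/2}z$ is controlled. Let $f$ be the angular average of $\omega_N$ in this chart, and use \eqref{nearker}.

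In a regular annulus, take a box with coordinates $(\bar H,x)$ or $(\bar H,y)$. Let $F(h)$ be the average of $\omega_N$ in the second coordinate, and $f=F(\bar H)$. By \eqref{nearker}, $F$ is within $O(\delta)$ in $L^2(\mathrm dh)$ of the profile of $\Pi\omega_0$.

Near a separatrix let $h=\pm(\bar H-\bar H(S_i))$, with $h>0$ in the cell. Two boxes, crossing the upper and the lower homoclinic orbit, give profiles $F^+$ and $F^-$ defined around $h=0$. For $h>0$ both approximate the same profile, so $R=F^+-F^-$ satisfies $\|R\|_{L^2(h>0)}\lesssim\delta$. Also $\|R\|_{H^n}\lesssim N^n\delta$ for $n\ge m+1$. Taylor's formula on intervals of length $4/N$ then gives
\[
\|R^{(j)}\|_{L^2(h>-2/N)}\lesssim_jN^j\delta\qquad(j\ge0).
\]
Replace $F^-$ by $F^-+\zeta(Nh)R$, where $\zeta$ is smooth, $\zeta=1$ on $[-1,\infty)$ and $\zeta=0$ on $(-\infty,-2]$. The new profile is controlled, has moved by $O(\delta)$ in $L^2$, and equals $F^+$ for $h\ge-1/N$. Set $f=F^+(h)$ above the horizontal line through the saddle and $f=F^-(h)$ below it. This function is smooth because the line lies in the closed cell. The area element is $T(h)\dd h$, with $T\lesssim\Lambda$ for $|h|\ge\delta^3$, and the set $|h|\le\delta^3$ has area $O(\delta^2)$. So $\|f-\Pi\omega_0\|\lesssim\delta\Lambda^{1/2}$.

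\emph{Step 4: gluing.} Glue these functions with a partition of unity made of fixed smooth functions of $\bar H$, and subtract the mean. The result $\bar\omega$ satisfies (\textit{i}), and
\[
\|\bar\omega-\omega_N\|\lesssim\delta\Lambda^{1/2}=N^{-m}M,\qquad\|\bar\omega-\omega_N\|_n\lesssim_n N^n\delta\quad(n\ge m+1).
\]
Interpolation gives (\textit{iii}). It also gives $\|\bar\omega-\omega_N\|_m\lesssim M\Lambda^{-\frac12+\frac1{2m+2}}$, which proves (\textit{ii}) for small $\ell$.
\end{proof}

\begin{thebibliography}{WZZ}

\bibitem[A]{A} V.~I. Arnold, \emph{On an a priori estimate in the theory of hydrodynamical stability}, Amer. Math. Soc. Transl. Ser. 2, 79 (1969).

\bibitem[BCG]{BCG} J.~Bedrossian, M.~Coti Zelati and N.~Glatt-Holtz, \emph{Invariant measures for passive scalars in the small noise inviscid limit}, Comm. Math. Phys. 348 (2016).

\bibitem[BL]{BL} J.~Bedrossian and M.~Latocca, \emph{Non-invariance of Gaussian measures under the 2D Euler flow}, arXiv:2307.04214.

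\bibitem[DJ]{DJ} J.~Dahne and H.~Jia, \emph{Dynamics of the linearized two-dimensional Euler equation around the symmetric dipole}, arXiv:2611.35351.

\bibitem[EH]{EH} T.~M. Elgindi and Y.~Huang, \emph{On the flexibility of 2D Euler steady states}, arXiv:2604.12962.

\bibitem[FS]{FS} J.~F\"oldes and M.~Sy, \emph{Invariant measures and global well posedness for the SQG equation}, Arch. Ration. Mech. Anal. 241 (2021).

\bibitem[GSV]{GSV} N.~Glatt-Holtz, V.~\v Sver\'ak and V.~Vicol, \emph{On inviscid limits for the stochastic Navier--Stokes equations and related models}, Arch. Ration. Mech. Anal. 217 (2015).

\bibitem[H]{H} L.~N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. 10 (1961).

\bibitem[IK]{IK} A.~Izosimov and B.~Khesin, \emph{Characterization of steady solutions to the 2D Euler equation}, Int. Math. Res. Not. (2017).

\bibitem[K]{K} S.~Kuksin, \emph{The Eulerian limit for 2D statistical hydrodynamics}, J. Stat. Phys. 115 (2004).

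\bibitem[KS]{KS} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem[L]{L} M.~Latocca, \emph{Construction of high regularity invariant measures for the 2D Euler equations and remarks on the growth of the solutions}, arXiv:2002.11086.

\bibitem[MP]{MP} J.~C. Mattingly and \'E.~Pardoux, \emph{Invariant measure selection by noise. An example}, Discrete Contin. Dyn. Syst. 34 (2014).

\bibitem[SW]{SW} A.-S. Sznitman and K.~Widmayer, \emph{An inviscid limit to an effective energy-enstrophy diffusion process}, arXiv:2602.15805.

\bibitem[T]{T} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, second edition, Springer, 2011.

\bibitem[WZZ]{WZZ} D.~Wei, Z.~Zhang and W.~Zhao, \emph{Linear inviscid damping and vorticity depletion for shear flows}, arXiv:1704.00428.

\bibitem[W]{W} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971).

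\bibitem[WS]{WS} D.~Wirosoetisno and T.~G. Shepherd, \emph{Nonlinear stability of Euler flows in two-dimensional periodic domains}, Geophys. Astrophys. Fluid Dyn. 90 (1999).

\end{thebibliography}

\end{document}
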